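\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\lin}{\mathcal L}
\newcommand{\Gr}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfa}{\vec a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfj}{\mathsf j}
\newcommand{\sfn}{\mathsf n}

\begin{document}

\title[Desingularizing families of grim reapers]{Self-translating surfaces from grim reapers without periodicity or general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We desingularize every family of parallel grim reaper cylinders with uniformly bounded local area into complete embedded self-translating surfaces for the mean curvature flow. The family need not be periodic or in general position. It follows that nonplanar connected examples with periods $(a_x,a_y,0)$ and $(0,0,T)$ exist exactly when $a_x\neq0$. We also obtain examples invariant under any lattice perpendicular to the velocity, and examples with any area growth exponent in $(2,3]$.
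\end{abstract}

\maketitle

\section{Introduction}

The translates $M+t\vec e_y$ of a surface $M\subset\R^3$ form a mean curvature flow precisely when
\begin{equation}\label{eq:soliton}
H-\vec e_y\cdot\nu=0,
\end{equation}
where $\nu$ is a unit normal and $H\nu$ is the mean curvature vector. Such a surface is called \emph{self-translating}. We regard $\vec e_y$ as vertical. After the vertical planes, the simplest example is the cylinder
\[
\Gamma=\{(x,y,z) \mid |x|<\pi/2,\ y=-\ln\cos x\}.
\]
In this paper a \emph{grim reaper} is a translate $\Gamma_n=\Gamma+(b_n,c_n,0)$, and $(b_n,c_n)$ is its \emph{tip}.

The complete graphical solutions are classified in \cite{HIMW}, and examples of finite genus are constructed in \cite{DPN,Smith}. Following Kapouleas \cite{Kap}, Nguyen used Scherk surfaces to desingularize a grim reaper and a plane \cite{N1}, a finite family of grim reapers in general position \cite{N2}, and a periodic family in general position \cite{N3}. The last construction gives surfaces with periods $(a_x,a_y,0)$ and $2\pi\tau\vec e_z$ when $a_x\neq0$ and $a_x\neq\pm\pi/q$, $q\in\mathbf N$. By other methods, Hoffman, Mart\'in and White \cite{HMW} found a two-parameter family of doubly periodic solutions with horizontal periods.

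We show that the values $\pm\pi/q$ are allowed, that the value $0$ is not, and that the whole three-parameter family of horizontal lattices occurs.

\begin{theorem}\label{thm:lattice}
Let $\Lambda\subset\R^3$ be a lattice of rank two.
\begin{enumerate}
\item Suppose that $\Lambda$ is generated by $\bfa=(a_x,a_y,0)$ and $T\vec e_z$ with $a_x\neq0$ and $T>0$, or that $\Lambda$ is horizontal. Then some connected, complete, properly embedded, nonplanar self-translating surface is invariant under $\Lambda$.
\item Suppose that $\Lambda$ spans a vertical plane. Then every properly embedded self-translating surface invariant under $\Lambda$ is a union of planes.
\end{enumerate}
\end{theorem}

Chang and Ooi \cite{CO} proved that a solution with one vertical period is a plane if its area per period grows at most quadratically. Part (2) uses a second period and needs no growth assumption. Part (1) comes from our main result, for which we need two definitions.

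\begin{definition}\label{def:gp}
Let $G=\bigcup_n\Gamma_n$ be a family of distinct grim reapers. It has \emph{bounded overlap} if the number of indices $n$ with $b_n\in[t,t+1]$ is bounded independently of $t$. It is in \emph{$\eps$-general position} if
\begin{enumerate}
\item any two of its asymptotic planes are at least $\eps$ apart,
\item no three grim reapers share a line, and any two intersection lines are at least $\eps$ apart.
\end{enumerate}
\end{definition}

Bounded overlap is equivalent to a uniform bound on the area of $G$ in unit balls. It holds for finite families and for the periodic families of \cite{N3}. Those that are in general position in the sense of \cite{N2,N3} are in $\eps$-general position for some $\eps$.

\begin{theorem}\label{thm:main}
Let $G=\bigcup_n\Gamma_n$ have bounded overlap, and let $\bfa=(a_x,a_y,0)$ be a vector, possibly zero, with $G+\bfa=G$. There are $\tau_0>0$ and surfaces $M_\tau$, $0<\tau<\tau_0$, with the following properties.
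\begin{enumerate}
\item $M_\tau$ is complete, properly embedded and self-translating. Its area in unit balls is uniformly bounded.
\item $M_\tau$ is invariant under $z\mapsto-z$ and under the translations by $2\pi\tau\vec e_z$ and $\bfa$.
\item The Hausdorff distance from $M_\tau$ to $G$ tends to $0$ with $\tau$. Fix $\delta\in(0,1)$, and let $U_n$ be the set of points of $\Gamma_n$ farther than $\delta$ from the other grim reapers. For small $\tau$, the part of $M_\tau$ in the normal tube of radius $\delta/2$ over $U_n$ is a graph over $U_n$. It tends to $U_n$ in every $C^k$ norm, uniformly in $n$.
\item If the gaps in the set $\{b_n\}$ are bounded by a number less than $\pi$, then $M_\tau$ is connected.
\item Suppose that $G$ is in $\eps$-general position, and assign a positive integer $m_p\le m_0$ to each intersection line $\{p\}\times\R$, invariantly under $\bfa$. Then we can arrange that $\tau_0$ depends only on $\eps$ and $m_0$, and that $\tau^{-1}(M_\tau-p)$ converges smoothly on compact sets to a Scherk surface with $m_p$ periods between $z=0$ and $z=2\pi$.
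\end{enumerate}
\end{theorem}

This contains the main theorems of \cite{N2,N3}. It applies to the families $\bigcup_j(\Gamma+j\bfa+\mathbf b_j)$ with $a_x\ne0$ and bounded $\mathbf b_j$, which were left open at the end of \cite{N3}. It also fills the range between quadratic area growth and the cubic growth found there.

\begin{corollary}\label{cor:growth}
For each $\alpha\in(2,3]$ there is a connected, complete, properly embedded self-translating surface whose area in $B_R$ is comparable to $R^\alpha$ as $R\to\infty$.
\end{corollary}

We solve \eqref{eq:soliton} exactly near each intersection line and along each edge of the configuration, and then match the pieces. Each grim reaper is corrected outward from its tip, so errors accumulate over boundedly many intersections. The infinitely many matching conditions are solved by Tychonoff's fixed point theorem.

Most failures of general position disappear when the tips are moved slightly. The exception is $a_x=\pi/q$, where $\Gamma_n$ and $\Gamma_n+q\bfa$ always share an asymptotic plane. We compute the change of width caused by the gluing. For a single orbit of grim reapers it is positive, so the two ends cross, at height about $\ln(1/\tau)$ and at an angle of order $\tau$. We remove this new intersection with a Scherk surface whose angle degenerates with $\tau$.

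Gluing Scherk surfaces goes back to Traizet \cite{Tra} and Kapouleas \cite{Kap}, and the use of the Gauss map and of \cite{MR} in the linear theory is taken from \cite{Kap}. Working upward through the configuration is an idea of \cite{N3}. Matching exact local solutions is in the spirit of Mazzeo and Pacard \cite{MP}. For an earlier nonperiodic gluing of minimal surfaces with infinitely many parameters, see \cite{MT}.

We do not treat families with unbounded overlap, or lattices other than those in Theorem \ref{thm:lattice}. We do not claim that $\Lambda$ is the full group of periods, or that $M_\tau$ is continuous in $\tau$.

Section \ref{sec:cor} derives the applications. Section \ref{sec:flex} reduces Theorem \ref{thm:main} to two kinds of configurations. Section \ref{sec:local} constructs the local solutions, and Section \ref{sec:match} matches them.

\section{Proof of Theorem \ref{thm:lattice} and Corollary \ref{cor:growth} given Theorem \ref{thm:main}}\label{sec:cor}

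Horizontal lattices need a variant of the construction and are postponed to Section \ref{sec:horizontal}.

\subsection*{Case 1: $\Lambda$ is generated by $\bfa$ and $T\vec e_z$, with $a_x\neq0$}
Choose an integer $K>|a_x|/\pi$. Apply Theorem \ref{thm:main} to $G=\bigcup_{j\in\Z}(\Gamma+j\bfa/K)$, with $2\pi\tau=T/k$ for a large integer $k$. The surface $M_\tau$ is connected and invariant under $\Lambda$. It is not a plane because it is close to $G$.

\subsection*{Case 2: $\Lambda$ spans a vertical plane}
After a rotation about the $y$-axis, this is the $yz$-plane. Let $M$ be an invariant solution. On $N=M/\Lambda$ the function $x$ is proper and the vector field $\nabla y$ is well defined. By \eqref{eq:soliton},
\[
\Delta y=\nu_y^2,\qquad \Delta x=\nu_x\nu_y=-\nabla x\cdot\nabla y .
\]
For $\phi\in C_c^\infty(\R)$, two integrations by parts give
\[
\int_N\phi''(x)|\nabla x|^2=\int_N\phi'(x)\,\nabla x\cdot\nabla y=-\int_N\phi(x)\,\nu_y^2 .
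\]
Thus the image of the measure $|\nabla x|^2dA$ under $x$ has nonpositive second derivative. It is therefore a nonnegative concave function on $\R$, hence a constant. So $\nu_y\equiv0$. Then $M$ is minimal and ruled by vertical lines, so it is a union of planes.

\subsection*{Proof of Corollary \ref{cor:growth}}
Take $b_n=2n$ and $c_n=n^{1/(\alpha-2)}$ for $n\ge1$. Only consecutive grim reapers meet, and the family is in $(4-\pi)$-general position. At most $R^{\alpha-2}$ of them meet $B_R$. Each of those with $c_n\le R/10$ has area comparable to $R^2$ in $B_R$. Parts (1), (3) and (4) of Theorem \ref{thm:main} give the result. \qed

\section{Flexibility of the initial configuration}\label{sec:flex}

Here we identify cylinders with their cross-sections in the $xy$-plane. A unit speed curve with tangent $(\cos\theta,\sin\theta)$ generates a solution of \eqref{eq:soliton} if and only if $\theta'=\cos\theta$. We call such a curve an \emph{arc}. The pair
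\[
I=(b,J)=(x-\theta,\ e^y\cos\theta)
\]
is constant along an arc. Conversely, the curves $\cos(x-b)=Je^{-y}$ are arcs.

We orient $\Gamma_n$ from left to right, with $|\theta|<\pi/2$, so that its invariants are $I_n=(b_n,e^{c_n})$. The gradient of $\cos(x-b_n)-e^{c_n-y}$ has length one on $\Gamma_n$. The implicit function theorem therefore gives all the flexibility we need.

\begin{itemize}
\item[(F)] If $\delta=|b-b_n|+e^{-y_0}|J-e^{c_n}|$ is small, then over each component of $\Gamma_n\cap\{y\ge y_0-2\}$ there is an arc with invariants $(b,J)$ that is a normal graph of $C^k$ norm at most $C_k\delta$.
\end{itemize}

Two grim reapers meet if and only if $0<|b_1-b_2|<\pi$. They then meet once, and their angles there satisfy $\theta_2-\theta_1=b_1-b_2$. The relation $\theta=x-b$ and the bound $|\theta'|\le1$ also give uniform transversality.

\begin{itemize}
\item[(T)] Suppose the asymptotes of two grim reapers are at least $\eps$ apart. If both pass within a distance $h\le h_0(\eps)$ of a point, then they cross within $C(\eps)h$ of that point.
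\end{itemize}

For $0<\beta<\pi/2$, put
\[
E(\beta)=-4(\cos^2\beta\,\ln\cos\beta+\sin^2\beta\,\ln\sin\beta)>0 .
\]
Lemma \ref{lem:jump} will show that, to first order, a Scherk surface with $m$ periods placed at $\Gamma_1\cap\Gamma_2$ increases the invariant $b$ of $\Gamma_1$, from left to right, by $\tau\sfb$, where
\begin{equation}\label{eq:b}
\sfb=\sfb(\theta_1,\theta_2)=\frac1m\,E\Big(\frac{|\theta_1-\theta_2|}2\Big)\frac{\sin\theta_2}{\sin(\theta_2-\theta_1)} .
\end{equation}
Let $W_n$ be the sum of these numbers, with $m=1$, over the crossings of $\Gamma_n$. The width of the perturbed $\Gamma_n$ will be about $\pi+\tau W_n$.

If $\bfa\neq0$, bounded overlap forces $a_x\ne0$ and leaves finitely many orbits of grim reapers. We then assume that $a_x>0$.

\begin{definition}
The family $G$ is \emph{resonant} if $a_x=\pi/q$ for some $q\in\mathbf N$, no three grim reapers share a point, only the pairs $\Gamma_n$, $\Gamma_n+q\bfa$ share an asymptote, and $W_n\neq0$ for all $n$.
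\end{definition}

\begin{lemma}\label{lem:generic}
Let $G$ and $\bfa$ be as in Theorem \ref{thm:main}, and exclude the case of a single orbit with $a_x=\pi$. For each $\delta\in(0,1)$ we can move the tips by at most $\delta$, keeping the invariance under $\bfa$, so that the new family is resonant or is in $\eps$-general position for some $\eps>0$.
\end{lemma}

\begin{proof}
Suppose first that $\bfa=0$. We choose the new tips one at a time. We require the asymptotes of the new curve to be at least $\eps'$ from the earlier asymptotes, and the curve itself to be at least $\eps'$ from the crossings of the earlier curves. By bounded overlap, this excludes the $\eps'$-neighborhoods of boundedly many lines and convex curves from a disc of radius $\delta$. The excluded area is at most $C\eps'\delta$, so a fixed small $\eps'$ works at every step.

Now suppose that the crossings of two different pairs are within a small distance $h$. Then three curves pass within $h$ of one point. By (T), the latest of them passes within $C(\eps')h$ of the crossing of the other two. Thus $h\ge\eps'/C(\eps')$, and the family is in general position.

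Suppose next that $\bfa\neq0$. For almost every choice of the $b_n$, different orbits share no asymptote. Fix such a choice. Three curves of one orbit have no common point $p$, since otherwise a strictly convex curve would contain three of the collinear points $p-j\bfa$ (this argument is from \cite{N3}). In any other triple, some orbit occurs exactly once, and at most one height of that orbit produces a common point. So almost every choice of the $c_n$ gives no triple points. Unless $a_x=\pi/q$, periodicity now gives general position.

If $a_x=\pi/q$, we must also arrange that $W_n\ne0$. The crossings of $\Gamma_n$ with $\Gamma_n+j\bfa$ and $\Gamma_n-j\bfa$ are translates of one another, with the roles of the two curves exchanged. Together they contribute
\begin{equation}\label{eq:positive}
\sfb(\theta_1,\theta_2)+\sfb(\theta_2,\theta_1)=E\,\frac{\sin\theta_2-\sin\theta_1}{\sin(\theta_2-\theta_1)}>0 .
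\end{equation}
At a crossing with another orbit, let $\theta_1$ be the angle of $\Gamma_n$. The difference $\theta_2-\theta_1$ does not depend on the heights, and $\theta_2$ is real analytic in them. As the orbit of $\Gamma_n$ is raised to infinity, $\theta_2\to\pm\pi/2$ with the sign of $\theta_2-\theta_1$. So this contribution is eventually positive too. Outside the excluded case, $\Gamma_n$ has at least one crossing. Hence $W_n$ is a nonzero analytic function of the heights, and it vanishes only on a null set.
\end{proof}

\begin{proposition}\label{prop:glue}
Theorem \ref{thm:main} holds if $G$ is in $\eps$-general position or is resonant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} given Proposition \ref{prop:glue}]
Part (5) is contained in the proposition. A single orbit with $a_x=\pi$ is already embedded, and we take $M_\tau=G$. Otherwise, let $G_k$ be given by Lemma \ref{lem:generic} with $\delta=1/k$. Under the hypothesis of (4), $G_k$ satisfies that hypothesis too for large $k$.

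Choose $\tau_k\downarrow0$ so that for $\tau<\tau_k$ the surface built on $G_k$ satisfies (3), with $\delta=1/k$, up to errors of $1/k$ in Hausdorff distance and in $C^k$. Let $M_\tau$ be that surface for $\tau_{k+1}\le\tau<\tau_k$.
\end{proof}

The rest of the paper proves Proposition \ref{prop:glue}. The positive constants $C,c$ depend only on $\eps$ and $m_0$ in general position. In the resonant case they depend on $G$, and all $m_p$ equal $1$.

\section{Desingularizing surfaces and the perturbation problem}\label{sec:local}

Let $\tau$ be small and put $L=(\ln\tau)^2$. A quantity is \emph{negligible} if it is $O(\tau^k)$ for every $k$, as $e^{-cL}$ is. For a periodic function $w$ of $z$, we write $\bar w$ for its mean and $w^\perp=w-\bar w$. Until Section \ref{sec:arc} we dilate by $1/\tau$. Then $z\in\R/2\pi\Z$, and the equation is
\begin{equation}\label{eq:scaled}
H-\tau\,\vec e_y\cdot\nu=0 .
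\end{equation}

\subsection{Scherk towers}
For $0<\beta<\pi/2$, put $X_*=X/\cos\beta$ and $Y_*=Y/\sin\beta$. Scherk's minimal surface $\Sigma_\beta$ is the zero set of
\[
F=\cos^2\beta\cosh X_*-\sin^2\beta\cosh Y_*-\cos Z .
\]
Its four wings point in the directions $(\pm\cos\beta,\pm\sin\beta)$ and are asymptotic to
\begin{equation}\label{eq:planes}
|X|\sin\beta-|Y|\cos\beta=\sin2\beta\,\ln\tan\beta .
\end{equation}
The Gauss map $\nu=\nabla F/|\nabla F|$ sends one period conformally and bijectively onto the unit sphere minus the four points $\nu_j=(\pm\sin\beta,\pm\cos\beta,0)$. A direct computation shows that the Gauss curvature is $-\omega^{-2}$, where
\begin{equation}\label{eq:omega}
\omega=|\nabla F|=\sin\beta\cos\beta\,(\cosh X_*+\cosh Y_*)=\frac{4\sin2\beta}{\prod_j|\nu-\nu_j|} .
\end{equation}
So the metric is $\omega^2$ times the spherical one. On the ball of radius $c\sin2\beta$ about a point of $\Sigma_\beta$ we have $|\nabla^2F|\le C\omega/\sin2\beta$. Hence $\Sigma_\beta$ has an embedded tubular neighborhood of radius $c\sin 2\beta$.

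A \emph{tower} is the image of $m^{-1}\Sigma_\beta$ under a rigid motion of the $xy$-plane, taken modulo $2\pi\vec e_z$. We use two kinds, each with a size $\rho$ and a local scale $r$.
\begin{itemize}
\item A \emph{regular} tower has $c\le\beta\le\pi/2-c$ and $m\le m_0$. We set $\rho=1$ and $r=1$.
\item A \emph{thin} tower has $c\tau\le\beta\le C\tau$ and $m=1$, and its $X$-axis makes an angle at most $C\tau$ with $\vec e_y$. We set $\rho=\tau$ and $r=\beta/(\beta+d)$, where $d=\min_j|\nu-\nu_j|$.
\end{itemize}
On a thin tower, \eqref{eq:omega} shows that $\omega$ is comparable to $r/d$. The position vector is harmonic on spherical discs of radius $d/2$, so these discs have uniformly bounded geometry after dilation by $1/r$. Let $|\cdot|_k$ be the $C^{k,1/2}$ norm on a ball of radius $cr$, computed after this dilation. For both kinds of towers, put
\[
\|u\|_2=\sup r^{-1}|u|_2,\qquad\|f\|_0=\sup r\,|f|_0 .
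\]

Each wing has orthonormal \emph{wing coordinates} $(s,t,z)$. The plane $t=0$ is the asymptotic plane, $\partial_t$ is the limit of $\nu$, and $s$ vanishes on the axis of the tower and increases along the wing. For $s\ge L/2$, the scale $r$ is comparable to $1$ and the wing is a graph $t=w_0(s,z)$. The function $w_0$ and its derivatives are $O(e^{-s})$, uniformly in $\beta$. Let $S$ be the tower with its wings cut off at $s=4L$.

\begin{lemma}\label{lem:graph}
Let $t=w$ and $t=\tilde w$ be solutions of \eqref{eq:scaled} over $s_1\le s\le s_2$, where $L\le s_2-s_1\le4L$. Suppose their gradients have $C^{1,1/2}$ norm at most $\tau^{1/2}$.
\begin{enumerate}
\item Near $s$, the $C^{2,1/2}$ norm of $w^\perp$ is at most $Ce^{-\min(s-s_1,s_2-s)/2}$.
\item If $w^\perp=\tilde w^\perp$ at $s_1$ and $s_2$, and the means of $w$ and $\tilde w$ agree to first order at some point, then $w=\tilde w$.
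\end{enumerate}
\end{lemma}

\begin{proof}
The equation reads
\[
\Delta w=\frac{w_iw_jw_{ij}}{1+|\nabla w|^2}+\tau\,\vec e_y\cdot(\partial_t-w_s\partial_s).
\]
So the difference $h$ of two such solutions satisfies $|\Delta h|_0\le C\tau^{1/2}|h|_2$ locally.

The first nonzero eigenvalue of the circle is $1$. On functions of mean zero, the Dirichlet problem for $\Delta$ therefore has a uniformly bounded inverse in H\"older norms, with or without the weight in (1). For (1), apply this to $h=w(s,z)-w(s,z+z_0)$, absorb the right side, and average over $z_0$. For (2), apply it to the mean zero part of $h=w-\tilde w$, and integrate the equation for $\bar h$ twice. This gives $\sup|h|_2\le CL^2\tau^{1/2}\sup|h|_2$, so $h=0$.
\end{proof}

\subsection{The linear operator on a tower}
Let $\lin_\Sigma=\Delta+|A|^2$. Functions on towers are even in $z$ until Section \ref{sec:horizontal}.

\begin{lemma}\label{lem:linear}
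Given $f$ on $S$ and a function $\psi$ of mean zero on each of the four boundary circles, there is a function $u$, linear in $(f,\psi)$, such that
\[
\lin_\Sigma u=f,\qquad u^\perp|_{\partial S}=\psi,\qquad\|u\|_2\le CL^2\big(\|f\|_0+\|\psi\|_{C^{2,1/2}}\big).
\]
The solution operator is continuous in $\beta$, when the surfaces $S$ are identified by a smooth family of diffeomorphisms.
\end{lemma}

\begin{proof}
The tower is conformally a compact surface minus four points $o_j$. The Gauss map extends holomorphically, with $\nu(o_j)=\nu_j$, and it can branch only at these points. Montiel and Ros \cite[Corollary 15]{MR} proved that if all branch values of a nonconstant holomorphic map $\nu$ from a compact Riemann surface to the sphere lie on a great circle, then the kernel of $\Delta+|\nabla\nu|^2$ has dimension three. The kernel is therefore spanned by the components of $\nu$.

Consequently there is a Green's function $\Gr$, continuous in $\beta$, such that $u=\int\Gr(\cdot,\xi')\,d\mu(\xi')$ solves $(\lin_\Sigma u)\,dA=\mu$ whenever $\int\nu\,d\mu=0$. For regular towers, $|\Gr|\le C(1+|\ln\operatorname{dist}|)$ in a smooth conformal metric on the compact surface. A thin tower is identified with the punctured sphere by $\nu$, and we take
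\[
4\pi\,\Gr(\xi,\xi')=1+(\xi\cdot\xi')\ln(1-\xi\cdot\xi'),
\]
which satisfies $(\Delta_{S^2}+2)\Gr=\delta_{\xi'}-\frac3{4\pi}\xi\cdot\xi'$.

Extend $f$ by reflection and a cutoff so that it vanishes for $s\ge4L+1$. Given $\xi'$, let $\nu_j,\nu_{j'}$ be the two limit normals whose $Y$-components have the sign of $\nu_Y(\xi')$, with $\nu_j$ the closer to $\nu(\xi')$. Write the $XY$-component of $\nu(\xi')$ as $\lambda\nu_j+\lambda'\nu_{j'}$, and set
\begin{gather*}
\mathcal K(\xi,\xi')=\Gr(\xi,\xi')-\lambda\Gr(\xi,o_j)-\lambda'\Gr(\xi,o_{j'}),\\
u_0(\xi)=\int\mathcal K(\xi,\xi')f(\xi')\,dA(\xi').
\end{gather*}
This is the potential of $f\,dA$ plus point masses at the ends. The masses cancel the moments against $\nu_X$ and $\nu_Y$, and $\int f\nu_z\,dA=0$ by symmetry. So $\lin_\Sigma u_0=f$, and we symmetrize $u_0$ in $z$. We claim that
\begin{equation}\label{eq:sup}
|u_0|\le CL^2\,r\,\|f\|_0\quad\text{on }\{s\le4L+1\}.
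\end{equation}

On a regular tower, $\lambda$ and $\lambda'$ are bounded. On the region in question, $\mathcal K$ is $O(L)$ apart from an integrable singularity, and the area is $O(L)$. This gives \eqref{eq:sup}.

On a thin tower, $d\ge e^{-5L}$ in this region. Put $L'=L+\big|\ln|\xi-\xi'|\big|$, and write
\[
\mathcal K=[\Gr(\xi,\xi')-\Gr(\xi,o_j)]+(1-\lambda-\lambda')\Gr(\xi,o_j)+\lambda'[\Gr(\xi,o_j)-\Gr(\xi,o_{j'})].
\]
Each value of $\Gr$ here is $O(L')$, and $|\nabla\Gr|$ is at most $C$ over the distance to $\xi$. So a bracket whose two points are within a distance $a\ge\beta$ of each other is at most
\[
CL'\min\big(1,a/d(\xi)\big)\le CL'\,a\,r(\xi)/\beta .
\]
We can take $a=\beta/r(\xi')$ in the first bracket and $a=2\beta$ in the second.

Next, $\lambda+\lambda'=|\nu_Y(\xi')|/\cos\beta$ and $|\lambda-\lambda'|=|\nu_X(\xi')|/\sin\beta$. Hence $|\lambda'|\le C/r(\xi')$ and $|1-\lambda-\lambda'|\le C\beta/r(\xi')$. Since $r\ge\beta/3$, we conclude that
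\[
|\mathcal K(\xi,\xi')|\le CL'\,r(\xi)/r(\xi').
\]
Also $|f|\,dA\le C\|f\|_0\,r\,d^{-2}\,dA_{S^2}$, and the integral of $L'd^{-2}$ over $\{d\ge e^{-5L}\}$ is $O(L^2)$. This proves \eqref{eq:sup}. Schauder estimates at scale $r$ now give $\|u_0\|_2\le CL^2\|f\|_0$ on $S$.

Finally, let $P\psi$ be the harmonic extension of $\psi$ in $(s,z)$ that decays as $s$ decreases, cut off near $s=2L$. Then $\|P\psi\|_2\le C\|\psi\|$ and $\|\lin_\Sigma P\psi\|_0\le Ce^{-L}\|\psi\|$. So
\[
(f,\psi)\longmapsto u_0+P(\psi-u_0^\perp|_{\partial S})
\]
is a right inverse up to an operator of negligible norm, and a Neumann series makes it exact. The kernel $\mathcal K$ is continuous in $\beta$ in the $L^1$ sense, so Schauder estimates give the continuity statement.
\end{proof}

\subsection{Perturbing a tower}
Let $\sfn$ be a vector field along $S$ equal to $\nu$ for $s\le L/2$ and to $\partial_t$ for $s\ge L$, interpolated by a cutoff. Then $\sfn-\nu$ is negligible.

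\begin{proposition}\label{prop:vertex}
Let $\varphi=(\varphi_1,\dots,\varphi_4)$ be functions of $z$ with mean zero and $C^{2,1}$ norm at most $\tau^3$. There is a function $u$ with $\|u\|_2\le C\rho\tau L^2$ such that the graph $V$ of $u\sfn$ over $S$ solves \eqref{eq:scaled}. For $L\le s\le4L$, the $j$th wing of $V$ is a graph $t=w$ with
\[
\|w\|_{C^{2,1/2}}\le C\rho\tau L^2,\qquad w^\perp(4L,\cdot)=\varphi_j ,
\]
and $w^\perp$ is negligible in $C^{2,1/2}$ for $2L\le s\le3L$. The solution depends continuously on the tower and on $\varphi\in C^{2,1/2}$.
\end{proposition}

\begin{proof}
On the graph, the left side of \eqref{eq:scaled} is $-\tau\nu_y+\lin_\Sigma u+Q(u)$, with $Q(0)=0$. Bounded geometry at the scale $r\le1$ gives, for small $\|u\|_2$ and $\|u'\|_2$,
\[
\|Q(u)-Q(u')\|_0\le C(\tau+\|u\|_2+\|u'\|_2)\|u-u'\|_2 .
\]
Moreover $\|\tau\nu_y\|_0\le C\rho\tau$. This is clear for a regular tower. On a thin tower it follows from $|\nu_y|_0\le|\nu_X|_0+C\tau\le C\beta/r+C\tau$.

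Apply Lemma \ref{lem:linear} with $f=\tau\nu_y-Q(u)$ and $\psi=\varphi-w_0^\perp$. This defines a contraction of a ball of radius $C\rho\tau L^2$, depending continuously on the data. Its fixed point is the desired $u$, and $w=w_0+u$. The estimate on $w^\perp$ is Lemma \ref{lem:graph}(1).
\end{proof}

For a graph $t=w$ over a wing, we call $t=\bar w(s)$ its \emph{mean curve}. We denote by $I[w]$ the invariants, in the original scale, of the arc tangent to the mean curve at $s=3L$.

\begin{lemma}\label{lem:jump}
Consider a regular tower whose axis is at height $y_0$ in the original scale. Let its wings point in the directions $\pm t_1,\pm t_2$, where $t_i=(\cos\theta_i,\sin\theta_i)$ and $|\theta_1-\theta_2|<\pi$. Let $w_i^\pm$ be the corresponding wings of $V$, both oriented along $t_i$. Then
\[
I[w_1^+]-I[w_1^-]=\tau\Big(\sfb+O(\tau L^4),\ e^{y_0}\big(\sfj+O(\tau L^4)\big)\Big),
\]
where $\sfb$ is given by \eqref{eq:b} and $\sfj$ is a smooth function of $(\theta_1,\theta_2)$ for each $m$.
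\end{lemma}

\begin{proof}
We omit negligible terms. Put $R=3L$, place the origin on the axis, and let $S'$ be the part of $S$ with $s\le R$. Let $n_i$ be $t_i$ rotated by $\pi/2$. The boundary circles of $S'$ lie over the points $\pm P_i$, where $P_i=Rt_i+d_in_i$ and the $d_i$ are smooth functions of the angles, by \eqref{eq:planes}. The coordinates are harmonic on $S'$. So the matrix $\frac1{2\pi}\int_{S'}\nabla x_a\cdot\nabla x_b$, with $x_a,x_b\in\{x,y\}$, equals
\[
B=2\sum_iP_i\,t_i^T,\qquad\operatorname{tr}B=4R .
\]

We first compute the area of $S'$, starting with $m=1$. The section $Z=0$ is the curve $\cos\beta\,|\sinh(X_*/2)|=\sin\beta\cosh(Y_*/2)$, with length element $\tanh(|X_*|/2)\,dY_*$. Each of its four half-branches has length
\[
2\operatorname{arsinh}\big(\sin\beta\,\sinh(|Y_*|/2)\big)=|Y_*|+2\ln\sin\beta=R-E/2
\]
up to $s=R$, since $R=|Y_*|+2\cos^2\beta\ln\tan\beta$ there. The surface meets $Z=0$ orthogonally, so the divergence theorem gives $\frac1{2\pi}\int_{S'}|\nabla z|^2=4R-2E$. The squared gradients of the three coordinates add up to $2$. After scaling, we find for any $m$ that $\frac1{2\pi}\operatorname{Area}(S')=4R-E/m$. Here we may evaluate $E$ at $|\theta_1-\theta_2|/2$, because $E(\beta)=E(\pi/2-\beta)$.

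For any $2\times2$ matrix $B$, the matrix $(\operatorname{tr}B)\operatorname{Id}-B$ is the conjugate of $B^T$ by the rotation through $\pi/2$. Therefore
\[
\frac1{2\pi}\int_{S'}\nu_y\,\nu=\Big(4R-\frac Em\Big)\vec e_y-B\vec e_y=-\frac Em\,\vec e_y+2\sum_i(P_i\cdot\vec e_x)\,n_i .
\]

Let $[\,\cdot\,]_i$ denote the value on the mean curve of $w_i^+$ at $s=R$ minus the value on that of $w_i^-$, in the original scale. On the part of $V$ over $S'$, the integral of the mean curvature vector $\tau\nu_y\nu$ equals the boundary integral of the conormal. Since $\|u\|_2\le C\tau L^2$, we obtain, up to errors $O(\tau^2L^4)$,
\[
\sum_i[\theta]_i\,n_i=\frac\tau{2\pi}\int_{S'}\nu_y\,\nu,\qquad([x]_i,[y]_i)=2\tau P_i .
\]
As $b=x-\theta$, it follows that $\sum_i[b]_i\,n_i=\tau(E/m)\,\vec e_y+O(\tau^2L^4)$. Taking the inner product with $t_2$ gives \eqref{eq:b}. With errors of the same size,
\[
e^{-y_0}[J]_1=\cos\theta_1\,[y]_1-\sin\theta_1\,[\theta]_1=2\tau d_1+\sin\theta_1\,[b]_1 .
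\]
So $\sfj=2d_1+\sfb\sin\theta_1$.
\end{proof}

\subsection{Perturbing an arc}\label{sec:arc}
We return to the original scale, where functions have period $2\pi\tau$ in $z$. Let $\gamma$ be an arc with unit normal $n$, parametrized by arc length $\sigma$ on a closed interval of length at least $c$. The interval may be unbounded. Mark a point $\sigma_0$. We assume that, on each side of $\sigma_0$, the arc either has length at most $1$ or starts out in a direction whose $y$-component is at least $-9/10$. Let $\sfn=n+\chi\gamma'$, where $\|\chi\|_{C^4}\le\tau^{-4}$ and $\chi$ vanishes at distance more than $1$ from the endpoints.

\begin{proposition}\label{prop:edge}
There is a constant $K$ with the following property. Prescribe at each endpoint a function $\psi(z)$ of mean zero with $\|\psi\|_{C^{2,1/2}}\le\tau^K$. Then there is a function $v$ such that the graph of $v\sfn$ over $\gamma\times\R$ solves \eqref{eq:soliton}, and
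\[
v^\perp=\psi\text{ at the endpoints},\qquad\bar v(\sigma_0)=\bar v'(\sigma_0)=0,\qquad\|v\|_{C^{2,1/2}}\le C\|\psi\|_{C^{2,1/2}} .
\]
It has the symmetries of the data, and it depends continuously on them on compact sets.
\end{proposition}

\begin{proof}
Since $\gamma\times\R$ is an exact solution, the linearized operator does not involve $\chi$:
\[
\lin_\gamma v=v_{\sigma\sigma}+v_{zz}+\sin\theta\,v_\sigma+\cos^2\theta\,v .
\]
The two sides of $\sigma_0$ are treated alike, so we orient $\gamma$ away from $\sigma_0$. From $(\sin\theta)'=1-\sin^2\theta$ we get
\begin{equation}\label{eq:theta}
|\cos\theta|+(1-\sin\theta)\le Ce^{-|\sigma-\sigma_0|} .
\end{equation}
Let $\varpi$ be the sum of the functions $e^{-|\sigma-\sigma_*|/2}$, where $\sigma_*$ ranges over $\sigma_0$ and the endpoints. Using H\"older norms on unit balls of the universal cover, set
\[
\|f\|=\sup\varpi^{-1}|f|_0,\qquad\|v\|_*=\sup|v|+\sup\varpi^{-1}|\nabla v|_1 .
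\]
We claim that $\lin_\gamma v=f$, with the stated conditions on $v^\perp$ and $\bar v$, has a unique solution with $\|v\|_*\le C(\|f\|+\|\psi\|)$.

On the nonzero Fourier modes in $z$ the operator satisfies the maximum principle, so $v^\perp$ exists and is unique among bounded functions. Its root mean square $\phi(\sigma)$ satisfies weakly
\[
\phi''+\sin\theta\,\phi'-(\tau^{-2}-1)\phi\ge-C\|f\|\varpi .
\]
A multiple of $\varpi$ is a barrier, so $\phi\le C(\|f\|+\|\psi\|)\varpi$. Schauder estimates then bound $\|v^\perp\|_*$.

The mean solves an initial value problem. By \eqref{eq:theta},
\[
|\bar v'(\sigma)|\le C\int_{\sigma_0}^\sigma e^{-(\sigma-\sigma')}\big(\|f\|\varpi+\cos^2\theta\,|\bar v|\big)\,d\sigma' .
\]
The functions $\varpi$ and $\cos^2\theta$ have bounded integrals. Integrating once more and using Gronwall's inequality, we get $|\bar v|\le C\|f\|$. The same formula then gives $|\bar v'|\le C\|f\|\varpi$, and the equation bounds $\bar v''$. This proves the claim.

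Where $\chi=0$, the left side of \eqref{eq:soliton} is a smooth function of $\theta$, $v\cos\theta$, $\nabla v$ and $\nabla^2v$. The last three are $O(\varpi\|v\|_*)$. Where $\chi\neq0$, we have $\varpi\ge c$. So for some fixed $K$, the nonlinear remainder satisfies
\[
\|Q(v)-Q(v')\|\le\tau^{1-K}(\|v\|_*+\|v'\|_*)\|v-v'\|_*
\]
on the ball of radius $\tau^{K-1}$. The contraction principle gives a solution, unique in a ball of radius $C\tau^K$. Symmetry follows from uniqueness, and continuity from uniqueness and the Arzel\`a--Ascoli theorem.
\end{proof}

\section{The matching problem}\label{sec:match}

Let $G$ be as in Proposition \ref{prop:glue}. All choices below are invariant under $\bfa$.

\subsection{The parameters}
The crossings of $G$ are the \emph{regular vertices}. They cut each grim reaper into boundedly many \emph{edges}. On each $\Gamma_n$ choose a base point within arc length $1$ of the tip and at distance at least $c$ from the vertices. We travel along $\Gamma_n$ away from the base point, so each vertex has two incoming and two outgoing edges. Invariants are always computed with the left-to-right orientation of $\Gamma_n$.

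If $G$ is resonant and $W_n>0$, we add a \emph{thin vertex}. We declare that the rightmost edge of $\Gamma_n$ and the leftmost edge of $\Gamma_n+q\bfa$ end there, and that two new edges start there.

An edge containing a base point is a \emph{base edge}. Any other edge is an \emph{inner edge} if it ends at a vertex, and a \emph{ray} if it does not. For a base edge of $\Gamma_n$, put $I_e=I_n$. For an inner edge $e$ of $\Gamma_n$, let $y_e$ be the height of its initial vertex, and put
\[
I_e^0=(b_e^0,J_e^0)=I_n\pm\tau\sum_p(\sfb_p,\ e^{y_p}\sfj_p).
\]
The sum runs over the vertices $p$ between the base point and $e$, and $y_p\le y_e+1$ is the height of $p$. The numbers $\sfb_p,\sfj_p$ are those of Lemma \ref{lem:jump} for $m_p$ and the angles of $G$ at $p$, with $\theta_1$ the angle of $\Gamma_n$. The sign is $+$ on the right of the base point and $-$ on the left.

The parameters are
\begin{itemize}
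\item for each inner edge, a pair $I_e=(b_e,J_e)$ with $|b_e-b_e^0|+e^{-y_e}|J_e-J_e^0|\le\tau^{4/3}$;
\item for each vertex, a vector $\zeta_p=(\zeta_1,\zeta_1',\zeta_2,\zeta_2')$ with $|\zeta_p|\le\rho\tau^{3/4}$, where $\rho=1$ at regular vertices and $\rho=\tau$ at thin ones;
\item for each vertex, boundary data $\varphi_p$ as in Proposition \ref{prop:vertex}, with the $C^{2,1/2}$ topology.
\end{itemize}
Let $\mathcal P$ be the set of $\bfa$-invariant choices, with the product topology. It is a nonempty compact convex subset of a locally convex space.

\subsection{The pieces}
Fix a point of $\mathcal P$.

\emph{Arcs.} By (F), each base or inner edge $e$ has an arc $\gamma_e$ with invariants $I_e$, which is $C\tau$-close to its grim reaper. At a regular vertex $p$, the two incoming arcs, slightly extended, cross at a point $\bar p$ within $C\tau$ of $p$.

At a thin vertex, the incoming arcs lie on grim reapers with $J=J_n(1+O(\tau))$, where $J_n$ is the unperturbed value for each. Their slabs overlap in a strip of width $\tau W_n+O(\tau^{4/3})$. So they cross at a point $\bar p$, at an angle equal to this width. At $\bar p$ we have $\cos\theta\asymp\tau$ on both arcs, and the height is $c_n+\ln(1/\tau)+O(1)$.

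\emph{Towers.} Dilate by $1/\tau$ near a vertex. For $i=1,2$, let $t_i$ be the direction of travel of the $i$th incoming arc at $\bar p$. Let $n_i$ be its unit normal pointing into the sector between the incoming arcs. Let $l_i$ be the line through $\bar p+\zeta_in_i$ with direction $t_i+\zeta_i'n_i$.

There is a unique tower with $m=m_p$ whose two incoming wings are asymptotic to $l_1$ and $l_2$ and whose $X$-axis bisects their directions. We take $m=1$ at thin vertices. This tower is regular or thin according to the vertex. By \eqref{eq:planes}, its axis is within $C(1+|\ln\rho|)\le C\sqrt L$ of $\bar p$.

Let $V_p$ be the solution given by Proposition \ref{prop:vertex} with data $\varphi_p$. Each wing $w$ of $V_p$ corresponds to one edge at $p$, with opposite wings corresponding to the same grim reaper. If that edge is a ray $e$, we define $\gamma_e$ to be the arc tangent to the mean curve of $w$ at $s=3L$.

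\emph{Edges.} At each end of an edge $e$, the arc $\gamma_e$ is a graph over $2L\le s\le10L$ in wing coordinates. Its slope is $O(\tau^{3/4})$ and its curvature is $O(\rho\tau)$. Cut it at $s=2L$. Choose $\sfn$ parallel to $\partial_t$ for $s\le5L$ and normal to the arc for $s\ge6L$, using a fixed cutoff. Let $\sigma_0$ be the base point if $e$ is a base edge, and otherwise the point $s=3L$ at the initial vertex. The hypothesis on $\sigma_0$ holds because $\tanh1<9/10$.

Proposition \ref{prop:edge} gives a solution $V_e$. Near each end, $V_e$ is a graph $t=\tilde w(s,z)$, and $\tilde w$ is an affine function of $v$ with coefficients independent of $z$. We can thus choose $\psi$ so that
\begin{equation}\label{eq:match1}
\tilde w^\perp=w^\perp\quad\text{at }s=2L .
\end{equation}
These data are negligible. Hence so is $v$, and by interior regularity so are all its derivatives away from the ends. An edge with no vertex is left unchanged.

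\subsection{The fixed point}
We define new parameters, marked with a hat, and check that they lie in $\mathcal P$.

On each wing, let $\hat\varphi=\tilde w^\perp(4L,\cdot)$. This is negligible in $C^{2,1}$.

On the $i$th incoming wing, let $\mu_i\in\R^2$ consist of the value and the derivative at $s=3L$ of the mean of $\tilde w-w$. Let $\bar s$ be the $s$-coordinate of $\bar p$. In wing coordinates, the tangent line to the incoming arc at $\bar p$ is
\[
t=-\zeta_i\big(1+\zeta_i'^2\big)^{-1/2}+\zeta_i'(s-\bar s).
\]
For $s\le 3L$, the arc differs from this line by $O(\rho\tau L^2)$ in $C^1$. Since $w=O(\rho\tau L^2)$ as well,
\[
\mu_i=\mathsf A\begin{pmatrix}\zeta_i\\ \zeta_i'\end{pmatrix}+O(\rho\tau L^2),\qquad\mathsf A=\begin{pmatrix}-1&3L-\bar s\\0&1\end{pmatrix}=\mathsf A^{-1}.
\]
Set $(\hat\zeta_i,\hat\zeta_i')^T=(\zeta_i,\zeta_i')^T-\mathsf A\mu_i$. This is $O(\rho\tau L^3)$, so $|\hat\zeta_p|\le\rho\tau^{3/4}$.

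Let $p$ be a regular vertex on $\Gamma_n$. Let $e'$ be the incoming edge of $\Gamma_n$ at $p$, and let $w^{\rm in},w^{\rm out}$ be the two wings along $\Gamma_n$. Put
\[
D_p=I[w^{\rm out}]-I[w^{\rm in}]+I[\tilde w^{\rm in}]-I_{e'} .
\]
The angles of the tower are within $C\tau^{3/4}$ of those of $G$ at $p$, and $V_{e'}$ is negligibly close to $\gamma_{e'}\times\R$. So Lemma \ref{lem:jump} gives
\begin{equation}\label{eq:D}
D_p=\pm\tau\Big(\sfb_p+O(\tau^{3/4}),\ e^{y_p}\big(\sfj_p+O(\tau^{3/4})\big)\Big).
\end{equation}
For an inner edge $e$ of $\Gamma_n$, set $\hat I_e=I_n+\sum_pD_p$, summing over the vertices between the base point and $e$. There are boundedly many terms. So $\hat I_e$ differs from $I_e^0$ by $O(\tau^{7/4})$ in the norm used above.

We have defined a map from $\mathcal P$ to itself. Each new parameter depends continuously on finitely many old ones, so the map is continuous. By Tychonoff's theorem \cite{Ty}, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point.

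At a fixed point, $\tilde w^\perp=w^\perp$ at $s=4L$ on every wing. On incoming wings $\mu_i=0$, so the two mean curves are tangent at $s=3L$. In particular $I[\tilde w^{\rm in}]=I[w^{\rm in}]$. For an outgoing inner edge $e$ this gives
\[
I_e=I_{e'}+D_p=I[w^{\rm out}].
\]
For an outgoing ray, $\gamma_e$ has the invariants $I[w^{\rm out}]$ by definition. In both cases $\gamma_e$ is tangent at $s=3L$ to the mean curve of $w^{\rm out}$. By the choice of $\sigma_0$, it is also tangent there to the mean curve of $\tilde w^{\rm out}$.

Together with \eqref{eq:match1}, Lemma \ref{lem:graph}(2) now gives $w=\tilde w$ for $2L\le s\le4L$ on every wing. The pieces $V_p$ and $V_e$ therefore form a smooth immersed solution $M_\tau$ without boundary.

\subsection{End of the proof of Proposition \ref{prop:glue}}
The rays leaving regular vertices also have invariants $I_n+\sum_p D_p$, so \eqref{eq:D} and (F) apply to them. The rays leaving a thin vertex start within $C\tau$ of the common asymptote, with $|\cos\theta|\le C\tau$. By \eqref{eq:theta} and the exponential decay of $\cos\theta$, they stay within $C\tau$ of it.

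We check that $M_\tau$ is embedded. In the dilated picture, the pieces attached to a vertex form, out to $s=10L$, a graph over the tower of height $O(\rho\tau L^3)$ and small slope. The tower has a tubular neighborhood of radius $c\rho$, so this graph is embedded.

Beyond $s=5L$, the surface consists of graphs of negligible functions over the arcs. It suffices to show that, in the original scale, these parts of the arcs are at least $c\tau^2$ apart and avoid the towers of the other vertices. Arcs of one grim reaper are graphs over well separated parts of it. For two grim reapers without a common asymptote, the claim follows from (T), because the arcs are $C\tau$-close to them and end at distance comparable to $\tau L$ from their crossing.

There remain the pairs $\Gamma_n$, $\Gamma_n+q\bfa$ of a resonant family. These are a positive distance apart except along their two adjacent ends.
\begin{itemize}
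\item If $W_n<0$, the two ends lie in slabs at least $\tau|W_n|/2$ apart, by \eqref{eq:D}.
\item If $W_n>0$, the four arcs at the thin vertex are graphs over the $y$-axis. Since $e^y\cos\theta$ is constant on an arc, the difference of the slopes of two of them never changes sign. Near $s=5L$ they follow the wings of the tower, with errors of slope $O(\tau^2L^2)$, much smaller than $\beta$. So the two incoming arcs separate as $y$ decreases, and the two outgoing arcs separate as $y$ increases. Both pairs start at least $c\tau^2L$ apart.
\end{itemize}
Thus $M_\tau$ is embedded.

Each unit ball meets boundedly many pieces, and each piece has bounded area there. So $M_\tau$ is properly embedded, hence complete, and (1) holds. Property (2) holds by construction. Property (3) follows because the towers shrink to lines, the arcs tend to $G$ uniformly, and the functions $v$ are negligible. Under the hypothesis of (4), grim reapers with consecutive values of $b_n$ cross. Since each $V_p$ is connected, so is $M_\tau$.

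For (5), we have $I_e=I_e^0+O(\tau^{4/3})$, and $I_e^0$ is affine in $\tau$. Hence $(\bar p-p)/\tau$ converges. As $\zeta_p\to0$, the dilated towers converge to a Scherk surface with $m_p$ periods. Finally $\|u\|_2\to0$, and interior regularity gives smooth convergence. \qed

\subsection{Horizontal lattices}\label{sec:horizontal}
We finish the proof of Theorem \ref{thm:lattice}. After a rotation about the $y$-axis, a horizontal lattice $\Lambda$ is generated by vectors $T\vec e_z$ and $(a_x,0,a_z)$ with $a_x>0$. Dividing each generator by an integer only enlarges $\Lambda$. So we may assume that $a_x<\pi$ and that $T=2\pi\tau$ with $\tau$ as small as we wish.

Let $G=\bigcup_j(\Gamma+ja_x\vec e_x)$. By the proof of Lemma \ref{lem:generic}, and \eqref{eq:positive} in particular, $G$ is in general position or resonant. No tip is a crossing, so we use the tips as base points. We take all $m_p=1$.

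Let $\mathfrak G$ be the group generated by $\Lambda$ and the half-turn $(x,y,z)\mapsto(-x,y,-z)$. It preserves $G$ and \eqref{eq:soliton}. We repeat the construction with two changes. At a vertex, regular or thin, joining the $i$th and $j$th grim reapers, we shift the tower by $(i+j)a_z/2$ in the $z$-direction. We also require the parameters to be invariant under $\mathfrak G$, instead of being even in $z$ and invariant under $\bfa$.

The group $\mathfrak G$ contains the half-turn about the vertical line through $\frac{i+j}2(a_x,0,a_z)$, which exchanges these two grim reapers. For invariant parameters, it acts on the tower as $(X,Y,Z)\mapsto(X,-Y,-Z)$ and preserves $\varphi_p$.

Evenness was used only to ensure that $\int f\nu_z\,dA=0$ in Lemma \ref{lem:linear}. Since $\nu_z$ is odd under the half-turn, this integral also vanishes when $f$ is invariant under it. So Lemma \ref{lem:linear} and Proposition \ref{prop:vertex} hold for invariant functions, once $u_0$ is averaged over the half-turn. All other steps are unchanged and commute with $\mathfrak G$. The fixed point gives a connected, complete, properly embedded, nonplanar solution invariant under $\Lambda$. \qed

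\begin{thebibliography}{99}

\bibitem{CO} J.-E. Chang and Y. S. Ooi, \emph{Asymptotic geometry and rigidity of periodic translating solitons}, arXiv:2612.10807.

\bibitem{DPN} J. D\'avila, M. del Pino and X. H. Nguyen, \emph{Finite topology self-translating surfaces for the mean curvature flow in $\R^3$}, Adv. Math. 320 (2017).

\bibitem{HIMW} D. Hoffman, T. Ilmanen, F. Mart\'in and B. White, \emph{Graphical translators for mean curvature flow}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{HMW} D. Hoffman, F. Mart\'in and B. White, \emph{Scherk-like translators for mean curvature flow}, J. Differential Geom. 122 (2022); arXiv:1903.04617.

\bibitem{Kap} N. Kapouleas, \emph{Complete embedded minimal surfaces of finite total curvature}, J. Differential Geom. 47 (1997), 95--169.

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom. 9 (2001), 169--237.

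\bibitem{MR} S. Montiel and A. Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Lecture Notes in Math. 1481, Springer, 1991, 147--174.

\bibitem{MT} F. Morabito and M. Traizet, \emph{Non-periodic Riemann examples with handles}, Adv. Math. 229 (2012), 26--53.

\bibitem{N1} X. H. Nguyen, \emph{Translating tridents}, Comm. Partial Differential Equations 34 (2009), 257--280.

\bibitem{N2} X. H. Nguyen, \emph{Complete embedded self-translating surfaces under mean curvature flow}, J. Geom. Anal. 23 (2013); arXiv:1004.2657.

\bibitem{N3} X. H. Nguyen, \emph{Doubly periodic self-translating surfaces for the mean curvature flow}, Geom. Dedicata 174 (2015); arXiv:1204.4921.

\bibitem{Smith} G. Smith, \emph{On complete embedded translating solitons of the mean curvature flow that are of finite genus}, arXiv:1501.04149.

\bibitem{Tra} M. Traizet, \emph{Construction de surfaces minimales en recollant des surfaces de Scherk}, Ann. Inst. Fourier 46 (1996), 1385--1442.

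\bibitem{Ty} A. Tychonoff, \emph{Ein Fixpunktsatz}, Math. Ann. 111 (1935), 767--776.

\end{thebibliography}

\end{document}
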